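# Point Identification of Marginal Treatment Effects with a Misclassified or Unobserved Treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that the separable generalized Roy model, the usual specification in applied work on marginal treatment effects (MTE), can be identified without data on the treatment. Suppose that a continuous covariate shifts the gain from treatment and a continuous instrument shifts selection. Outcomes, covariates and instruments then determine the true propensity score and the MTE, up to the names of the two treatment states, unless the MTE curve is exactly linear with nonzero slope on some interval. This exception cannot be removed. An arbitrarily misclassified treatment indicator settles the names if it is positively correlated with the true propensity score. No distributional, tail or large-support condition is needed. We also give versions of the result without an instrument, with discrete covariates, and with an unknown number of treatments.

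**Keywords:** Heterogeneous treatment effects, misclassification, endogenous switching, finite mixtures, point identification.

## 1. Introduction

When a binary treatment is misreported, an instrument reveals how outcomes respond but not how many people it moves into treatment. Most work on heterogeneous effects therefore settles for bounds. Ura (2018) bounds the local average treatment effect (LATE) with a binary instrument, and Tommasi and Zhang (2024) treat discrete instruments. Ban, Kédagni, and Acerenza (2021), henceforth BKA, bound the MTE and the policy relevant treatment effect (PRTE). Their nonparametric MTE bounds have zero as an endpoint whenever any misclassification is allowed. To say more, they parametrize the dependence between misreporting and selection, and they find that their empirical conclusions can be sensitive to this choice. Acerenza (2024) bounds the MTE under smoothness restrictions. Possebom (2021) bounds it by restricting the ratio of the true and reported first stages.

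This paper asks whether the MTE can be point identified with no model of misreporting. We show that it can, in the separable specification that underlies the applications of Carneiro, Heckman, and Vytlacil (2011), Carneiro, Lokshin, and Umapathi (2017), and BKA. There, covariates shift the location of each potential outcome, and the unobservables are independent of covariates and instruments. This is stronger than what BKA need for their bounds. It is usually adopted for tractability, and we find that it also makes the treatment indicator redundant.

Theorem 1 shows that outcomes and exogenous variables identify their joint distribution with the true treatment, up to labels, outside one explicit family of error distributions. Within that family, at most two candidates remain at each value of the exogenous variables. Theorem 2 shows that, with an instrument, only a linear piece in the MTE curve can prevent identification. Conversely, every curve with a nonconstant linear piece arises in an unidentified model. Theorem 3 shows that under BKA's assumptions on misreporting there is no exception, three covariate values suffice, and the misclassification rate is identified as well. Theorem 4 covers multivalued treatments.

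Several papers obtain point identification by restricting the measurement error. Mahajan (2006) and Lewbel (2007) do so for an exogenous treatment. DiTraglia and García-Jimeno (2019) allow endogeneity, using higher moments, a homogeneous effect and non-differential error. Yanagi (2019) and Kasahara and Shimotsu (2022) use a variable that is excluded from the misclassification probabilities. Calvi, Lewbel, and Tommasi (2022) and Zhou and Tchetgen Tchetgen (2024) use two measures of the treatment. In our main results, misreporting may depend on the outcome, the instrument, every covariate and every unobservable.

Our work also relates to switching regressions with unknown regimes (Quandt 1972; Lee and Porter 1984; Dickens and Lang 1985), which have traditionally relied on normality. Heckman and Honoré (1990) show that aggregate earnings identify the normal Roy model. The closest nonparametric work is Kitamura and Laage (2018), from whom we take the idea that non-parallel shifts separate the components of a mixture. See also Hunter and Young (2012) and Ma, Wang, Xu, and Yao (2021). In those papers the mixing weights may sometimes vary, but each component has a fixed error distribution. Under endogenous selection, both error distributions change in an unknown way with the weight, which is itself an unknown function. We therefore cannot tell which observations share the same components. Our main technical contribution, Lemma 4, resolves this by describing all ways in which two mixtures with different selection indices can coincide.

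Section 2 sets out the model and Section 3 contains the main results. Section 4 adds BKA's misclassification assumptions, Section 5 considers multivalued treatments, and Section 6 concludes. All proofs are in the Appendix.

## 2. Analytical Framework

The model is

$$
\begin{cases}
Y=Y_1D^*+Y_0(1-D^*),\\
Y_d=\mu_d(W)+U_d,\qquad d\in\{0,1\},\\
D^*=\mathbb 1\{V\le P(W)\}.
\end{cases}\tag{2.1}
$$

The researcher observes the outcome $Y\in\mathbb R$, the exogenous variables $W$, and a binary report $D$ of the true treatment $D^*$. The functions $\mu_0,\mu_1,P$ and the distribution of $(U_0,U_1,V)$ are unknown. Write $\Delta=\mu_1-\mu_0$.

**Example 1 (Returns to schooling).** Let $Y$ be the log wage, $D^*$ completion of upper secondary school, and $D$ reported completion. Let $W$ contain age and distance to school. Then $\Delta$ varies if the two schooling groups have different age profiles of wages. People may overstate their schooling more often when they earn more or live near a school.

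**Assumption 1 (Independence).** $V$ is uniform on $[0,1]$, and $W$ is independent of $(U_d,V)$ for each $d$.

The dependence among $U_0$, $U_1$ and $V$ is unrestricted, so selection on levels and on gains is allowed.

**Assumption 2 (Smoothness).** $W$ takes values in a connected open set $\mathcal W\subset\mathbb R^m$, every nonempty open subset of which has positive probability. The functions $\mu_0,\mu_1$ and $P:\mathcal W\to[0,1]$ are continuously differentiable.

The set $\mathcal W$ may be arbitrarily small. One may condition on discrete covariates and on any region where the assumptions hold.

**Assumption 3 (Orientation).** $\operatorname{Cov}(D,P(W))>0$.

Outside Section 4, this is the only restriction on $D$. Its sole purpose is to decide which state is called treated.

**Assumption 4 (Rank).** $\nabla\Delta(w)$ and $\nabla P(w)$ are linearly independent at every $w\in\mathcal W$.

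That is, the observable gain can be varied while the propensity score is held fixed. It follows that $P(\mathcal W)$ is an open subinterval of $(0,1)$.

A *structure* is a specification of (2.1) that satisfies Assumptions 1 and 2. A *rival* is a structure that generates the true distribution of $(Y,W)$. We impose Assumption 4 on the true structure only.

## 3. Nonparametric Identification Results

### 3.1. Identification of the Joint Distribution of Outcome and True Treatment

Let $T^a$ shift a measure on $\mathbb R$ to the right by $a$. Define

$$A_1(p)=\mathbb P(U_1\in\cdot\,,V\le p),\qquad A_0(p)=\mathbb P(U_0\in\cdot\,,V>p).$$

These measures have masses $p$ and $1-p$. By Assumption 1,

$$M_d(w)\equiv\mathbb P(Y\in\cdot\,,D^*=d\mid W=w)=T^{\mu_d(w)}A_d(P(w)).$$

A researcher who observed $D^*$ would know $M_0$ and $M_1$. We know only their sum,

$$F(w)\equiv\mathbb P(Y\in\cdot\mid W=w)=T^{\mu_0(w)}A_0(P(w))+T^{\mu_1(w)}A_1(P(w)).\tag{3.1}$$

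All these measures are weakly continuous in $w$, so a rival reproduces $F(w)$ at every $w\in\mathcal W$.

To see what can go wrong, suppose that $M_0(w)$ and $M_1(w)$ are Lebesgue measure on two overlapping intervals. Their sum shows two left edges and two right edges, but not which edges belong together. The next definition generalizes this situation. A hat denotes the Fourier transform.

**Definition 1.** The errors have *two-edge form* on an open interval $I$ if there are a constant $\kappa\ne0$, real functions $a_d$, and complex functions $c_{d0},c_{d1}$ such that

$$\hat A_d(t,p)=e^{ita_d(p)}\left\{c_{d0}(t)+e^{it\kappa p}c_{d1}(t)\right\}\tag{3.2}$$

for $d=0,1$, all $p\in I$, and all $t$ outside a countable set.

Second moments are enough to rule this form out in standard models.

**Lemma 1.** *Suppose the errors have finite variances and two-edge form on $I$. Then $p^2\operatorname{Var}(U_1\mid V\le p)$ and $(1-p)^2\operatorname{Var}(U_0\mid V>p)$ are polynomials of degree four on $I$, each with leading coefficient $\kappa^2/12$.*

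For instance, let $(U_1,\Phi^{-1}(V))$ be jointly normal, with $\operatorname{Var}(U_1)=\sigma^2>0$ and correlation $\rho$. With $c=\Phi^{-1}(p)$, the first function equals $\sigma^2p^2-\rho^2\sigma^2\{pc\,\phi(c)+\phi(c)^2\}$. It is quadratic if $\rho=0$. Otherwise it is analytic on $(0,1)$ with unbounded derivative, so it is a polynomial on no interval. Normal errors therefore never have two-edge form.

**Theorem 1.** *Suppose that Assumptions 1, 2 and 4 hold. Let $\tilde M_0,\tilde M_1$ denote the measures generated by a rival.*

*(i) If the true errors have two-edge form on no subinterval of $P(\mathcal W)$, then either $(\tilde M_0,\tilde M_1)=(M_0,M_1)$ on all of $\mathcal W$, or $(\tilde M_0,\tilde M_1)=(M_1,M_0)$ on all of $\mathcal W$. If Assumption 3 is also maintained, the distribution of $(Y,D^*,W)$ is point identified.*

*(ii) Whatever the errors, for each $w\in\mathcal W$ the unordered pair $\{\tilde M_0(w),\tilde M_1(w)\}$ takes at most two values over all rivals.*

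The proof is in Appendix C and has two cases. If the rival's propensity score has the same level sets as $P$, then (3.1) is an ordinary mixture of regressions along each level set, and its components are unique. If the level sets cross, we show that $F$ splits into four terms, each of which is only shifted as $w$ varies. The two structures pair these terms differently, and this forces (3.2).

**Remark 1 (Binary instrument).** Theorem 1 uses no exclusion restriction. Suppose $Z$ is a binary instrument, and the conditions of part (i), including Assumption 3, hold for continuous covariates $X$ given each value of $Z$. Then $P(x,0)$ and $P(x,1)$ are identified. Wherever they differ, the conditional LATE is identified as the reduced form divided by $P(x,1)-P(x,0)$.

### 3.2. Continuous Instrument: Identification of the MTE and the PRTE

Now write $W=(X,Z)$, and let $\mathcal X$ be the projection of $\mathcal W$ on the $x$ coordinates.

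**Assumption 5 (Instrument).** (a) The functions $\mu_0$ and $\mu_1$ depend only on $x$, and $U_0,U_1$ are integrable. (b) $\nabla_zP\ne0$ and $\nabla_x\Delta\ne0$ on $\mathcal W$.

Part (a) is maintained for all structures in this subsection. Part (b) concerns the true structure only, and it implies Assumption 4. The MTE is

$$MTE(x,v)=\mathbb E[Y_1-Y_0\mid X=x,V=v]=\Delta(x)+k(v),\qquad k(v)\equiv\mathbb E[U_1-U_0\mid V=v].$$

We say that $k$ has a *linear piece* in a set if it equals a nonconstant affine function almost everywhere on some open subinterval of that set.

**Theorem 2.** *Suppose that Assumptions 1–3 and 5 hold, and that $k$ has no linear piece in $P(\mathcal W)$. Then the propensity score and the distribution of $(Y,D^*,W)$ are point identified. So is $MTE(x,v)$, for every $x\in\mathcal X$ and almost every $v\in P(\mathcal W)$.*

The proof is in Appendix D. The theorem covers constant curves $k$, the normal selection model, and every polynomial of degree two or more. A linear MTE is still identified if the errors are nowhere of two-edge form, by Theorem 1 and the last step of that proof.

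**Corollary 1.** *Under the conditions of Theorem 2, every parameter determined by $(\mu_0,\mu_1,P)$ and the distribution of $(U_0,U_1,V,W)$ has the same identified set as it would if $(Y,D^*,W)$ were observed.*

The weighting formulas of Heckman and Vytlacil (2005) thus apply unchanged. The PRTE is point identified for any policy whose propensity score stays in $P(\mathcal W)$. The average treatment effect is point identified if $P(\mathcal W)=(0,1)$.

The conditions on $k$ and $\Delta$ are both needed.

**Proposition 1.** *(i) Let $k$ be any integrable function with a linear piece in $(0,1)$. There are two models that satisfy Assumptions 1–5 and generate the same distribution of $(Y,D,W)$, but have different propensity scores and different MTE functions. The first has $\mathbb E[U_1-U_0\mid V]=k(V)$.*

*(ii) Suppose that Assumptions 1–3 and 5(a) hold, that $\Delta$ is constant, and that $P\le\bar p<1$. For every $c\in(1,1/\bar p)$, an observationally equivalent model satisfying these assumptions has propensity score $cP$. Its MTE at $(x,cv)$ is $MTE(x,v)/c$ for $v<\bar p$.*

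By part (i), the absence of linear pieces is the exact condition on $k$ that guarantees identification for all error distributions and supports.

## 4. Identification under Independent Misclassification Assumptions

Let $\varepsilon=\mathbb 1\{D\ne D^*\}$ and $\alpha=\mathbb P(\varepsilon=1)$. The following condition carries Assumptions 1 and 5 of BKA over to the model with covariates.

**Assumption 6 (Independent misreporting).** $W$ is independent of $(U_d,V,\varepsilon)$ for each $d$, and $\mathbb P(\varepsilon=1\mid V)<1/2$ almost surely.

Misreporting may still depend on $V$, $U_0$ and $U_1$. As in BKA, the reported propensity score

$$Q(w)\equiv\mathbb E[D\mid W=w]=\alpha+\int_0^{P(w)}\{1-2\mathbb P(\varepsilon=1\mid V=v)\}\,dv\tag{4.1}$$

is a strictly increasing function of $P(w)$. The level sets of $P$ are now observed, so continuous variation is unnecessary.

**Theorem 3.** *Maintain Assumptions 1, 5(a) and 6, but not Assumption 2. Suppose the distribution of $(Y,D)$ given $W$ is known at six points $(x_i,z_{il})$, $i=1,2,3$, $l=1,2$, with $Q(x_i,z_{il})=r_l$ and $r_1<r_2$. If $\Delta(x_1),\Delta(x_2),\Delta(x_3)$ are distinct, then the distribution of $(Y,D^*,D)$ is point identified at these six points. In particular, so are $\alpha$, the two true propensity scores $p_1<p_2$, and $\mathbb E[Y_1-Y_0\mid X=x_i,\ p_1<V\le p_2]$.*

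The proof is in Appendix E. Under Assumptions 2 and 5, the implicit function theorem places every $w\in\mathcal W$ in such a six-point design. Hence, under Assumption 6, Theorem 2 holds with no condition on $k$.

**Remark 2 (A closed form).** Let $X$ be scalar, let $\mu_d(x)=\beta_dx$ with $\beta_1\ne\beta_0$, and let the errors have finite variances. Then $\mathbb E[Y\mid X=x,Q=r_l]$ is affine in $x$ with slope $m_l=\beta_0+p_l(\beta_1-\beta_0)$. Also, $\mathbb E[Y^2\mid X=x,Q=r_l]$ is quadratic in $x$ with leading coefficient

$$s_l=(1-p_l)\beta_0^2+p_l\beta_1^2=(\beta_0+\beta_1)m_l-\beta_0\beta_1.$$

So $b\equiv(s_2-s_1)/(m_2-m_1)$ equals $\beta_0+\beta_1$, and

$$\beta_1-\beta_0=\operatorname{sgn}(m_2-m_1)\sqrt{b^2-4(bm_1-s_1)},\qquad p_l=\frac12+\frac{2m_l-b}{2(\beta_1-\beta_0)}.$$

Regressions of $Y$ and $Y^2$ thus recover the true propensity score, with no copula and no prior bound on $\alpha$.

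## 5. Extension to Multivalued Treatments

Let $D^*=h(\pi(W),V)\in\{1,\dots,J\}$, where $\pi$ is a scalar index, $h$ is unknown, and $V$ has any dimension. Let $Y=\mu_{D^*}(X)+U_{D^*}$, with $W=(X,Z)$ independent of each $(U_j,V)$ and with $\mathcal W$ as in Assumption 2. Define

$$A_j(p)=\mathbb P(U_j\in\cdot\,,h(p,V)=j),\qquad M_j(w)=T^{\mu_j(x)}A_j(\pi(w)),$$

and let $P_j(p)$ be the mass of $A_j(p)$.

**Assumption 7 (Regularity).** The functions $\pi,\mu_1,\dots,\mu_J$ are continuously differentiable. At every point of $\mathcal W$, $\nabla_z\pi\ne0$ and the gradients $\nabla_x\mu_j$ are pairwise distinct. On $\pi(\mathcal W)$, each $A_j$ is nonzero and weakly continuous.

**Theorem 4.** *Let two models satisfying Assumption 7, with $J$ and $\tilde J$ treatments, generate the same distribution of $(Y,W)$. Suppose there is no subinterval of $\pi(\mathcal W)$ on which $P_1,\dots,P_J$ are all polynomials in one continuous, strictly monotone function. Suppose also that each equation $P_j(p)=P_{j'}(p)$, $j\ne j'$, has only isolated solutions. Then $\tilde J=J$, and there is a permutation $\sigma$ such that $\tilde M_{\sigma(j)}=M_j$ on $\mathcal W$ for all $j$.*

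*Both conditions hold if the true selection equation is an ordered probit or logit with $J\ge3$, whatever the outcome errors.*

The proof is in Appendix F. The rival need not be an ordered probit or logit, so the researcher does not have to know the form of the selection equation.

## 6. Conclusion

In the separable generalized Roy model, observable variation in the gain from treatment can replace data on the treatment. Apart from a linear case that cannot be excluded, misclassification of any form leaves the identified sets for the MTE and the PRTE unchanged. Under BKA's assumptions on misreporting, the linear case is identified too.

These conclusions rely on full independence of additive errors. They do not cover binary outcomes or models that are separable only in conditional means. We have not studied estimation, and Proposition 1 suggests that identification is weak when $\Delta$ is nearly constant. Inference that remains valid in that case is a natural next step.

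## References

Acerenza, S. (2024). Partial identification of marginal treatment effects with discrete instruments and misreported treatment. *Oxford Bulletin of Economics and Statistics* 86.

Ban, K., D. Kédagni, and S. Acerenza (2021). Local average and marginal treatment effects with a misclassified treatment. arXiv:2105.00358.

Calvi, R., A. Lewbel, and D. Tommasi (2022). LATE with missing or mismeasured treatment. *Journal of Business & Economic Statistics* 40.

Carneiro, P., J. Heckman, and E. Vytlacil (2011). Estimating marginal returns to education. *American Economic Review* 101.

Carneiro, P., M. Lokshin, and N. Umapathi (2017). Average and marginal returns to upper secondary schooling in Indonesia. *Journal of Applied Econometrics* 32.

Dickens, W., and K. Lang (1985). A test of dual labor market theory. *American Economic Review* 75.

DiTraglia, F., and C. García-Jimeno (2019). Identifying the effect of a mis-classified, binary, endogenous regressor. *Journal of Econometrics* 209.

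Heckman, J., and B. Honoré (1990). The empirical content of the Roy model. *Econometrica* 58.

Heckman, J., and E. Vytlacil (2005). Structural equations, treatment effects, and econometric policy evaluation. *Econometrica* 73.

Hunter, D., and D. Young (2012). Semiparametric mixtures of regressions. *Journal of Nonparametric Statistics* 24.

Kasahara, H., and K. Shimotsu (2022). Identification of regression models with a misclassified and endogenous binary regressor. *Econometric Theory* 38.

Kitamura, Y., and L. Laage (2018). Nonparametric analysis of finite mixtures. arXiv:1811.02727.

Lee, L.-F., and R. Porter (1984). Switching regression models with imperfect sample separation information, with an application on cartel stability. *Econometrica* 52.

Lewbel, A. (2007). Estimation of average treatment effects with misclassification. *Econometrica* 75.

Ma, Y., S. Wang, L. Xu, and W. Yao (2021). Semiparametric mixture regression with unspecified error distributions. *TEST* 30.

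Mahajan, A. (2006). Identification and estimation of regression models with misclassification. *Econometrica* 74.

Possebom, V. (2021). Crime and mismeasured punishment: Marginal treatment effect with misclassification. arXiv:2106.00536.

Quandt, R. (1972). A new approach to estimating switching regressions. *Journal of the American Statistical Association* 67.

Tommasi, D., and L. Zhang (2024). Bounding program benefits when participation is misreported. *Journal of Econometrics* 238.

Ura, T. (2018). Heterogeneous treatment effects with mismeasured endogenous treatment. *Quantitative Economics* 9.

Yanagi, T. (2019). Inference on local average treatment effects for misclassified treatment. *Econometric Reviews* 38.

Zhou, Y., and E. Tchetgen Tchetgen (2024). Causal inference with a hidden treatment. arXiv:2405.09080.

## Appendix A. Sums of Shifted Measures

### A.1. Algebraic setting

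Let $\mathbb S$ be the ring of finite sums $\sum_n r_nT^{a_n}$ with real $r_n$ and $a_n$. It acts on finite signed measures, multiplying Fourier transforms by $\sum_nr_ne^{ia_nt}$. For a nonzero element of $\mathbb S$, this multiplier is a nonzero entire function, so its zeros are isolated. Hence $\mathbb S$ is an integral domain. Since Fourier transforms of finite measures are continuous, no nonzero element of $\mathbb S$ annihilates a nonzero measure.

Let $\mathbb K$ be the field of fractions of $\mathbb S$. By the last observation, the finite signed measures embed in the $\mathbb K$-vector space $\mathcal E$ of formal quotients $m/s$, where $m$ is such a measure and $0\ne s\in\mathbb S$. Each element of $\mathcal E$ has a Fourier transform outside a countable set. As in any vector space, an element of $\mathcal E$ is zero if every $\mathbb K$-linear map $\lambda:\mathcal E\to\mathbb K$ sends it to zero.

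For $0\ne s\in\mathbb S$, let $\operatorname{ord}s$ be its smallest exponent. Set $\operatorname{ord}(s/s')=\operatorname{ord}s-\operatorname{ord}s'$ and $\operatorname{ord}0=\infty$. Orders add under multiplication. The order of a sum is at least the smallest order of its terms, with equality if only one term attains it.

All intervals and rectangles have nonempty interior. We use two elementary ways of shrinking them, each proved by treating one condition at a time.

- Given finitely many continuous functions, there is a subrectangle on which any two are either identical or nowhere equal.
- Given finitely many properties inherited by subrectangles, there is a subrectangle on which each property either holds or fails on every further subrectangle.

The same statements apply to intervals.

### A.2. One index

Call continuous functions $f_1,\dots,f_J$ on an interval *non-parallel* if no difference $f_j-f_{j'}$, $j\ne j'$, is constant on a subinterval. The next two lemmas are an algebraic form of the argument from non-parallel shifts in Kitamura and Laage (2018). The order plays the role of their limits of moment generating functions.

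**Lemma 2.** *Let $f_1,\dots,f_J$ be non-parallel and let $c_j\in\mathcal E$. If $\sum_jT^{f_j(r)}c_j=0$ for all $r$, then every $c_j$ is zero.*

*Proof.* By applying an arbitrary $\lambda$, we may assume that $c_j\in\mathbb K$. Suppose some $c_j$ are nonzero. The set of $r$ at which two of the finite numbers $f_j(r)+\operatorname{ord}c_j$ coincide is a finite union of closed sets with empty interior. At any other $r$, a unique term has the smallest order, so the sum is nonzero. ∎

**Lemma 3.** *Let $f_1,\dots,f_J$ be non-parallel, and let $g_1,\dots,g_{\tilde J}$ be continuous with $\tilde J\le J$. Suppose that $\sum_jT^{f_j(r)}c_j=\sum_kT^{g_k(r)}e_k$ for all $r$, where $c_j,e_k\in\mathcal E$ and all $c_j\ne0$. Then $\tilde J=J$. Moreover, every subinterval contains one on which, for some permutation $\sigma$, each $g_{\sigma(j)}-f_j$ is constant and $T^{f_j}c_j=T^{g_{\sigma(j)}}e_{\sigma(j)}$.*

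*Proof.* Shrink the given subinterval until each difference among the $J+\tilde J$ functions is either constant or constant on no subinterval. Group the functions that differ by constants. By Lemma 2, the identity holds separately within each group. The $f_j$ lie in $J$ different groups, and each of these groups contains some $g_k$ because $c_j\neq0$. Since $\tilde J\le J$, each contains exactly one. ∎

### A.3. Two crossing indices

**Lemma 4.** *Let $\mu_1,\dots,\mu_J$ and $\nu_1,\dots,\nu_{\tilde J}$ be $C^1$ functions of $(p,q)$ on a rectangle. Suppose that at every point the $\partial_q\mu_j$ are pairwise distinct and the $\partial_p\nu_k$ are pairwise distinct. Let $A_j$ and $B_k$ be arbitrary $\mathcal E$-valued functions such that*

$$F(p,q)\equiv\sum_jT^{\mu_j(p,q)}A_j(p)=\sum_kT^{\nu_k(p,q)}B_k(q).\tag{A.1}$$

*Then there are a subrectangle, a set $\Gamma$ of pairs $(j,k)$, elements $c_{jk}\in\mathcal E$, and $C^1$ functions $a_{jk},b_{jk}$ such that, on the subrectangle,*

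$$\mu_j(p,q)+a_{jk}(p)=\nu_k(p,q)+b_{jk}(q)\qquad\text{for }(j,k)\in\Gamma,\tag{A.2}$$

$$A_j(p)=\sum_{k:(j,k)\in\Gamma}T^{a_{jk}(p)}c_{jk},\qquad B_k(q)=\sum_{j:(j,k)\in\Gamma}T^{b_{jk}(q)}c_{jk}.\tag{A.3}$$

*Proof.* Call a function *additive* if it is a function of $p$ plus a function of $q$. Shrink to a compact rectangle $R$ such that each $\mu_j-\nu_k$ is additive either on $R$ or on no subrectangle. Let $\Gamma$ be the set of pairs of the first kind. Choose $C^1$ functions $a_{jk},b_{jk}$ satisfying (A.2), and write $\ell_{jk}$ for the common value of its two sides. Number the $\mu_j$ so that $\partial_q\mu_1<\dots<\partial_q\mu_J$, and let $L$ bound all $|\mu_j|$ and $|\nu_k|$ on $R$.

A *scalar solution* is a function $\varphi:R\to\mathbb K$ that has both representations in (A.1), with some $\mathbb K$-valued coefficients $A_j^\varphi(p)$ and $B_k^\varphi(q)$. Scalar solutions form a $\mathbb K$-vector space. It contains each $T^{\ell_{jk}}$ and each $\lambda\circ F$.

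*Step 1: A lower bound on the order spreads from any subrectangle.* Take $q_1>\dots>q_J$ and form the matrix $N(p)=(T^{\mu_j(p,q_i)})_{i,j}$. The terms of its determinant have exponents $\sum_i\mu_{\sigma(i)}(p,q_i)$. If $i<i'$ and $\sigma(i)>\sigma(i')$, exchanging these two values strictly lowers the exponent, because $\mu_{\sigma(i)}-\mu_{\sigma(i')}$ is strictly increasing in $q$. So the identity permutation gives the unique smallest exponent $h(p)$, and

$$\det N(p)=T^{h(p)}(1-u(p)).\tag{A.4}$$

Here $u(p)$ is a signed sum of $J!-1$ monomials. Their exponents are continuous in $p$ and, by compactness, at least some $\delta>0$.

The determinant has order at most $JL$, and each cofactor has order at least $-(J-1)L$. Thus the entries of $N(p)^{-1}$ have order at least $-(2J-1)L$, however close together the $q_i$ are. For a scalar solution,

$$\big(A^\varphi_j(p)\big)_j=N(p)^{-1}\big(\varphi(p,q_i)\big)_i.\tag{A.5}$$

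Hence $\operatorname{ord}\varphi(p,q)\ge\min_i\operatorname{ord}\varphi(p,q_i)-2JL$ for all $q$. The same argument applies with the roles of $p$ and $q$ exchanged. Put $C=2(J+\tilde J)L$. If $\operatorname{ord}\varphi\ge n$ on some subrectangle, it follows that $\operatorname{ord}\varphi\ge n-C$ on all of $R$.

*Step 2: Approximation to any order.* Fix a scalar solution $\varphi$, a number $n$, and points $q_i$ as above. Substitute $\varphi(p,q_i)=\sum_kT^{\nu_k(p,q_i)}B^\varphi_k(q_i)$ into (A.5), and use Cramer's rule with (A.4). Expand the denominator by

$$\frac1{1-u}=1+u+\dots+u^{M-1}+\frac{u^M}{1-u},$$

where the last term has order at least $M\delta$. Expand the finitely many constants $B^\varphi_k(q_i)\in\mathbb K$ in the same way, after factoring the lowest term out of each denominator. All other factors have orders bounded below uniformly in $p$.

For large $M$, this expresses $A_j^\varphi(p)$ as a finite sum $\sum_mr_{jm}T^{f_{jm}(p)}$ plus a remainder of order at least $n+L$. The $r_{jm}$ are real constants and the $f_{jm}$ are continuous. Treating $B^\varphi_k(q)$ likewise, we obtain on $R$

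$$\varphi\simeq\sum_{j,m}r_{jm}T^{\mu_j+f_{jm}(p)}\simeq\sum_{k,m}s_{km}T^{\nu_k+g_{km}(q)},\tag{A.6}$$

where $\simeq$ means that the difference has order at least $n$ at every point.

Pass to a subrectangle $R'$ on which any two functions among these exponents and the constant $n$ are identical or nowhere equal. Delete the terms whose exponents are at least $n$. Within each sum, combine the terms with identical exponents and delete those with zero coefficient. The two sums now contain only exponents below $n$, and their difference has order at least $n$. They are therefore equal.

So each remaining exponent $\mu_j+f(p)$ in the first sum equals, on all of $R'$, an exponent $\nu_k+g(q)$ in the second. Then $\mu_j-\nu_k$ is additive on $R'$, which means that $(j,k)\in\Gamma$. Subtracting (A.2) gives $f(p)-a_{jk}(p)=g(q)-b_{jk}(q)$, so both sides are constant. The exponent is thus $\ell_{jk}$ plus a constant.

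Hence $\varphi\simeq\psi$ on $R'$ for some $\psi=\sum_\Gamma\gamma_{jk}T^{\ell_{jk}}$ with constants $\gamma_{jk}\in\mathbb S$. Since $\varphi-\psi$ is a scalar solution on $R$, Step 1 gives $\operatorname{ord}(\varphi-\psi)\ge n-C$ on $R$.

*Step 3: Exact decomposition.* Take finitely many $w_i\in R$ and $\rho_i\in\mathbb K$ such that $\sum_i\rho_iT^{\ell_{jk}(w_i)}=0$ for every $(j,k)\in\Gamma$. Then

$$\sum_i\rho_i\varphi(w_i)=\sum_i\rho_i(\varphi-\psi)(w_i)$$

has order at least $n-C+\min_i\operatorname{ord}\rho_i$. The left side does not depend on $n$, so it is zero. Taking $\varphi=\lambda\circ F$ for every $\lambda$ gives $\sum_i\rho_iF(w_i)=0$.

The assignment $(T^{\ell_{jk}(w)})_{(j,k)\in\Gamma}\mapsto F(w)$ therefore extends to a linear map from $\mathbb K^\Gamma$ to $\mathcal E$. Let $c_{jk}$ be the images of the coordinate vectors. Then $F=\sum_\Gamma T^{\ell_{jk}}c_{jk}$ on $R$. Comparing this with (A.1) and inverting $N(p)$ gives the formula for $A_j$. The formula for $B_k$ follows symmetrically. ∎

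The last lemma is a version of Pexider's equation. It is where an exclusion restriction enters.

**Lemma 5.** *In Lemma 4, suppose that all $\mu_j$ and $\nu_k$ are $C^1$ functions of one $C^1$ function $\xi(p,q)$ whose two partial derivatives never vanish. Then, on a subrectangle, $a_{jk}=\theta_{jk}f+\text{constant}$ for all $(j,k)\in\Gamma$, where the $\theta_{jk}$ are real numbers and $f$ is a $C^1$ function with $f'\ne0$.*

*Proof.* Write $\nu_k-\mu_j=H_{jk}(\xi)$. By (A.2), $H_{jk}'\,\partial_p\xi=a_{jk}'$ and $H_{jk}'\,\partial_q\xi=-b_{jk}'$ for $(j,k)\in\Gamma$. If all these $H_{jk}'$ vanish identically, take $\theta_{jk}=0$ and $f(p)=p$.

Otherwise, shrink until $H'_{j_0k_0}$ never vanishes for some $(j_0,k_0)\in\Gamma$, and put $f=a_{j_0k_0}$. The ratio $H'_{jk}/H'_{j_0k_0}$ equals both $a_{jk}'(p)/f'(p)$ and $b'_{jk}(q)/b'_{j_0k_0}(q)$. It is therefore a constant $\theta_{jk}$. ∎

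## Appendix B. Proof of Lemma 1

Fix $d$ and points $p_1<p_2$ in $I$. Let $G(p)=T^{-a_d(p)}A_d(p)$. By (3.2), for small $t$ outside a countable set,

$$\hat G(t,p)=\hat G(t,p_1)+g(t)\int_{p_1}^pe^{it\kappa v}dv,\qquad g(t)=\frac{\hat G(t,p_2)-\hat G(t,p_1)}{\int_{p_1}^{p_2}e^{it\kappa v}dv}.$$

By continuity, this holds for all small $t$. Also $g(0)=2d-1$. If $\mathbb E|U_d|^n<\infty$, we may differentiate $n$ times at zero, which gives

$$\int y^n\,G(p)(dy)=(2d-1)\frac{\kappa^np^{n+1}}{n+1}+(\text{a polynomial in }p\text{ of degree at most }n).\tag{B.1}$$

Each function in the lemma equals the mass of $G(p)$ times its second moment, minus the square of its first moment. By (B.1), it is a polynomial with leading term $(\tfrac13-\tfrac14)\kappa^2p^4$. ∎

## Appendix C. Proof of Theorem 1

For a rival, write $\nu_k$, $\tilde P$ and $B_k$ in place of $\mu_d$, $P$ and $A_d$. Say that two structures *agree at $w$* if their unordered pairs $\{M_0(w),M_1(w)\}$ coincide. By weak continuity, the set of such $w$ is closed in $\mathcal W$. Let $O$ be the open set where $\nabla P$ and $\nabla\tilde P$ are linearly independent.

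*Step 1: The rival agrees with the truth outside $\overline O$.* Let $w_0\notin\overline O$. By Assumption 4, there is a short $C^1$ curve through $w_0$ along which $P$ is constant and $\Delta$ is strictly monotone. Near $w_0$, $\nabla\tilde P$ is a multiple of $\nabla P$, so $\tilde P$ is also constant along the curve. Both measures $A_d(P(w_0))$ are nonzero. Lemma 3 shows that the structures agree on a dense subset of the curve, and hence at $w_0$.

*Step 2: Points of $O$ force two-edge form.* Let $w_0\in O$. The differentials of $\Delta$ and $\tilde P$ at $w_0$ are nonzero on the kernel of $dP$. So we can choose vectors $e$ and $v$ such that, at $w_0$,

$$dP(e)\ne0,\qquad dP(v)=0,\qquad d\Delta(v)\ne0,\qquad d\tilde P(v)\ne0.\tag{C.1}$$

On the plane $\{w_0+\zeta e+\xi v\}$, the pair $(p,q)=(P,\tilde P)$ is a $C^1$ coordinate system near $w_0$, with $\partial_q\Delta\ne0$. In these coordinates, equality of the two mixtures is (A.1), with indices $d,k\in\{0,1\}$.

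We use the following observation twice. The measure $A_d(p)$ cannot have the form $T^{a(p)}c$ on an interval, because its values would then be shifts of one another and would have equal masses.

Suppose $\partial_p(\nu_1-\nu_0)$ vanished on a subrectangle. There the right side of (A.1) would be $T^{\nu_0}$ times a measure depending on $q$ alone. Lemma 4 with $\tilde J=1$ would contradict the observation. So every subrectangle contains one on which $\partial_p(\nu_1-\nu_0)\neq0$ and, by Lemma 4, (A.2) and (A.3) hold. By the observation again, $\Gamma$ contains all four pairs and every $c_{dk}$ is nonzero. On this rectangle,

$$A_d(p)=\sum_{k=0}^1T^{a_{dk}(p)}c_{dk},\qquad \tilde M_k=\sum_{d=0}^1T^{\mu_d+a_{dk}(p)}c_{dk}.\tag{C.2}$$

Put $\eta_d=a_{d1}-a_{d0}$. By (A.2), $\eta_0'=\eta_1'=\partial_p(\nu_1-\nu_0)\ne0$. The measure $G(p)=T^{-a_{10}(p)}A_1(p)=c_{10}+T^{\eta_1(p)}c_{11}$ has mass $p$. For any $p$, $p_1$ and $p_2$, it satisfies

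$$\big(T^{\eta_1(p_2)}-T^{\eta_1(p_1)}\big)\big(G(p)-G(p_1)\big)=\big(T^{\eta_1(p)}-T^{\eta_1(p_1)}\big)\big(G(p_2)-G(p_1)\big).$$

Take Fourier transforms, divide by $it$, and let $t\to0$. This gives

$$\big(\eta_1(p_2)-\eta_1(p_1)\big)(p-p_1)=\big(\eta_1(p)-\eta_1(p_1)\big)(p_2-p_1).$$

Thus $\eta_0$ and $\eta_1$ are affine with a common slope $\kappa\ne0$. After their intercepts are absorbed into $c_{01}$ and $c_{11}$, the Fourier transform of (C.2) is (3.2) with $a_d=a_{d0}$.

*Step 3: Proof of (i).* By Step 2, $O$ is empty. By Step 1, the structures agree everywhere. It remains to show that one labeling works on all of $\mathcal W$.

If $M_0(w)=M_1(w)$, then $P(w)=1/2$ and $T^{\Delta(w)}A_1(1/2)=A_0(1/2)$. A nonzero finite measure is not invariant under any nonzero shift, so this determines $\Delta(w)$. By Assumption 4, the set of such ties is empty or is a closed $C^1$ submanifold of codimension two. Its complement in $\mathcal W$ is therefore connected and dense.

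On that complement, the sets where each labeling applies are disjoint and closed, and together they cover it. One labeling thus holds on the whole complement and, by continuity, on $\mathcal W$. The reversed labeling has $\tilde P=1-P$, which violates Assumption 3.

*Step 4: Proof of (ii).* Take two rivals, with sets $O$ and $O^\dagger$, and mark the objects of the second with a dagger. It suffices to show that at every $w$, two of the three structures agree. This condition is closed, and by Step 1 it holds outside $\overline O$ and outside $\overline{O^\dagger}$. Boundaries of open sets are nowhere dense, so we need only consider $w_0\in O\cap O^\dagger$.

Choose $v$ so that (C.1) holds for both rivals. Applying Step 2 to each in turn, we find an open subset of the plane, arbitrarily close to $w_0$, on which both have representations (C.2).

Apply Lemma 3 to the two representations of $A_0$, and then to those of $A_1$. On a subinterval, their terms match under permutations $\sigma_0$ and $\sigma_1$, and matched exponents differ by constants. If $\sigma_d$ is the identity then $\kappa^\dagger=\kappa$, and otherwise $\kappa^\dagger=-\kappa$. Since $\kappa\ne0$, we have $\sigma_0=\sigma_1$. By the second formula in (C.2), the two rivals agree at points arbitrarily close to $w_0$, and hence at $w_0$. ∎

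## Appendix D. Proofs of Theorem 2, Corollary 1 and Proposition 1

*Proof of Theorem 2.* Suppose a rival has a point $w_0\in O$. In (C.1), choose $e$ with zero $x$ component, as Assumption 5(b) permits. On the plane, all $\mu_d$ and $\nu_k$ are then functions of $\xi$ alone. On the rectangle found in Step 2 of Appendix C, both $\partial_q\Delta$ and $\partial_p(\nu_1-\nu_0)$ are nonzero. Hence $\partial_q\xi$, $\partial_p\xi$ and $d\Delta/d\xi$ are all nonzero there.

Lemma 5 gives $a_{dk}=\theta_{dk}f+\text{constant}$ on a subrectangle. Since $\kappa=(\theta_{11}-\theta_{10})f'$ is a nonzero constant, $f$ is affine. So $a_d=a_{d0}$ is affine, say with slope $\gamma_d$. Differentiating (A.2) in $p$ for $k=0$ gives $\gamma_1-\gamma_0=-\partial_p\Delta\ne0$.

By (B.1) with $n=1$, the first moments of $A_1(p)$ and $A_0(p)$ are $(\gamma_1+\kappa/2)p^2$ and $-(\gamma_0+\kappa/2)p^2$, up to affine terms. Their sum equals $\mathbb E[U_0]+\int_0^pk(v)\,dv$. Thus $k$ has a linear piece with slope $2(\gamma_1-\gamma_0)$, contrary to hypothesis. So $O$ is empty, and Steps 1 and 3 of Appendix C give $\tilde P=P$ and $\tilde M_d=M_d$.

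It follows that $T^{\mu_d(x)-\nu_d(x)}A_d(P(w))=B_d(P(w))$. Hence $\mu_d(x)-\nu_d(x)=\chi_d(P(w))$ for some function $\chi_d$. Varying $z$ alone moves $P$ over a neighborhood of $P(w)$ and leaves the left side unchanged. So $\chi_d$ is locally constant, and hence constant, on the interval $P(\mathcal W)$.

Therefore $T^{\mu_d(x)}A_d(p)=T^{\nu_d(x)}B_d(p)$ for all $x\in\mathcal X$ and $p\in P(\mathcal W)$. Summing over $d$ and taking first moments identifies

$$\mu_0(x)+\mathbb E[U_0]+\int_0^pMTE(x,v)\,dv.$$

Differentiating in $p$ identifies the MTE. ∎

*Proof of Corollary 1.* By Theorem 2, any model that reproduces the distribution of $(Y,D,W)$ also reproduces that of $(Y,D^*,W)$. Conversely, take a structure that reproduces the latter, and draw its report from the observed distribution of $D$ given $(Y,W)$. This model reproduces the distribution of $(Y,D,W)$. It has the true propensity score, so it satisfies Assumption 3. ∎

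*Proof of Proposition 1.* (i) After changing $k$ on a null set, write $k(v)=k(p_0)+2\gamma(v-p_0)$ near some $p_0\in(0,1)$, with $\gamma\ne0$. Let $X$ and $Z$ be uniform on a small interval centered at zero, and let $\omega$ be any integrable random variable. Take $X,Z,V,\omega$ mutually independent, and set

$$Y_0=\gamma X-\gamma(V-p_0)+\omega,\qquad Y_1=-k(p_0)+k(V)-\gamma(V-p_0)+\omega,\qquad P=p_0+Z,\qquad D=D^*.$$

Here $\mu_0(x)=\gamma x$, $\mu_1=-k(p_0)$, and $U_1-U_0=k(V)$.

Fix $(x,z)$ and let $P^\circ=p_0+x-z$. The reflection $v\mapsto2p_0+x-v$ maps the interval between $P$ and $P^\circ$ onto itself, and on this interval it turns $Y_1$ into $Y_0$. Replacing the threshold $P$ by $P^\circ$ therefore leaves $F$ unchanged.

Next exchange the names of the two states and replace $V$ by $1-V$. This gives a rival with $\tilde P=1-p_0-x+z$. Draw its report as in the proof of Corollary 1. Both models satisfy Assumptions 1–5, with $\operatorname{Cov}(D,P)=\operatorname{Cov}(D,\tilde P)=\operatorname{Var}(Z)>0$. Their MTE functions have slopes $-\gamma$ and $\gamma$ in $x$.

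(ii) Let $\theta=(c-1)\bar p/(1-\bar p)$, which lies in $(0,1)$. Select at random a share $\theta$ of the individuals with $V>\bar p$. For them, replace $U_1$ by $U_0-\Delta$, and replace $V$ by an independent uniform draw from $(0,\bar p)$. They were never treated and now have $Y_1=Y_0$, so $Y$ is unchanged. Keep $D$ unchanged as well.

The new errors remain independent of $W$ because $\Delta$ is constant. The new $V$ has density $c$ on $(0,\bar p)$. At each of these values, a share $1/c$ of individuals retains the original effect and the rest have no effect. Normalizing $V$ to be uniform gives the stated propensity score and MTE. ∎

## Appendix E. Proof of Theorem 3

Consider another model that satisfies the maintained assumptions and has the same six conditional distributions. By (4.1), its propensity score at $(x_i,z_{il})$ is a number $q_l$, with $q_1<q_2$. Define the vectors $u_d=(T^{\mu_d(x_i)})_i$ and $v_k=(T^{\nu_k(x_i)})_i$ in $\mathbb K^3$. Then

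$$u_0A_0(p_l)+u_1A_1(p_l)=v_0B_0(q_l)+v_1B_1(q_l),\qquad l=1,2.\tag{E.1}$$

Let $n\in\mathbb K^3$ satisfy $n\cdot v_0=n\cdot v_1=0$. Then $(n\cdot u_0)A_0(p_l)+(n\cdot u_1)A_1(p_l)=0$ for both $l$. If either coefficient were nonzero, the matrix $(\hat A_d(t,p_l))_{l,d}$ would be singular for all $t$ outside a countable set. By continuity it would be singular at $t=0$, where its determinant is $p_2-p_1\neq0$. Hence $n\cdot u_0=n\cdot u_1=0$.

It follows that $u_0$ and $u_1$ lie in the span of $v_0$ and $v_1$. They are linearly independent because the $\Delta(x_i)$ differ, so the two spans coincide.

Fix $k$, and put $a_i=\Delta(x_i)-\Delta(x_1)$ and $b_i=(\nu_k-\mu_0)(x_i)-(\nu_k-\mu_0)(x_1)$. The equation $\det(u_0,u_1,v_k)=0$ reduces to

$$(T^{a_2}-1)(T^{b_3}-1)=(T^{a_3}-1)(T^{b_2}-1).$$

Replace each $T^a$ by $e^{sa}$ and expand in $s$. The second-order terms give $a_2b_3=a_3b_2$, so $b_i=\theta a_i$ for some $\theta$. The third-order terms give

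$$\theta(1-\theta)\,a_2a_3(a_2-a_3)=0.$$

Since $a_2$ and $a_3$ are distinct and nonzero, $\theta\in\{0,1\}$. Thus each $v_k$ is a multiple of some $u_d$, and different $k$ correspond to different $d$.

By linear independence, the terms in (E.1) match, under the same labeling for both $l$. The reversed labeling gives $q_l=1-p_l$, which contradicts $q_1<q_2$. So $v_d$ is a multiple of $u_d$, and $\tilde M_d=M_d$ at all six points.

Finally, by Assumption 6, the distribution of $Y$ on the event $\{D=1\}$, stacked over $i$, is

$$u_1\,\mathbb P(U_1\in\cdot\,,V\le p_l,\varepsilon=0)+u_0\,\mathbb P(U_0\in\cdot\,,V>p_l,\varepsilon=1).$$

Linear independence identifies each of the two terms. Together with $M_0$ and $M_1$, they determine the distribution of $(Y,D^*,D)$ at the six points. Then $\alpha=\mathbb P(D\ne D^*\mid W)$ at any of these points, and each LATE is a difference of conditional means of $Y$ divided by $p_2-p_1$. ∎

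## Appendix F. Proof of Theorem 4

Let $O$ be the set where $\nabla\pi$ and $\nabla\tilde\pi$ are linearly independent. Since $\nabla_z\pi\neq0$, the kernel of $d\pi$ projects onto the $x$ space. At any point we can therefore choose $v$ in this kernel such that the $d\mu_j(v)$ are pairwise distinct and the $d\nu_k(v)$ are pairwise distinct.

*The set $O$ is empty.* At $w_0\in O$, we can also require $d\tilde\pi(v)\ne0$. Choose $e$ with zero $x$ component such that $d\pi(e)$ and $d\tilde\pi(e)$ are both nonzero. On the plane $\{w_0+\zeta e+\xi v\}$, the pair $(p,q)=(\pi,\tilde\pi)$ is a coordinate system near $w_0$, and both partial derivatives of $\xi$ are nonzero. Lemmas 4 and 5 give, on an interval,

$$A_j(p)=\sum_{k:(j,k)\in\Gamma}T^{\theta_{jk}f(p)}c_{jk},$$

after constants are absorbed into the $c_{jk}$.

Regard $A_j$ as a function of $u=f(p)$, and let $\tau_s$ replace $u$ by $u+s$. For small $s$, the operator $\prod_k(\tau_s-T^{\theta_{jk}s})$ annihilates $A_j$. This is an identity among finite measures with coefficients in $\mathbb S$. Taking total masses gives $(\tau_s-1)^{n_j}P_j=0$, where $n_j$ is the number of factors.

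A continuous function whose differences of a fixed order vanish for all small steps is a polynomial. So every $P_j$ is a polynomial in $f$ on an interval, contrary to hypothesis.

*The components agree.* Since $O$ is empty, $\tilde\pi$ is constant along any $C^1$ curve in a level set of $\pi$. Through any point, take a short curve of this kind tangent to $v$. Both families of regression functions are non-parallel along it, and all coefficients are nonzero. Apply Lemma 3 with the larger family on the left. By continuity, $\tilde J=J$ and the components agree at that point up to order.

A tie $M_j(w)=M_{j'}(w)$ requires $\pi(w)$ to be one of the isolated solutions of $P_j=P_{j'}$, and that solution determines $\mu_j-\mu_{j'}$. Ties thus lie in a finite union of closed submanifolds of codimension two. As in Step 3 of Appendix C, a single permutation works on all of $\mathcal W$.

*Ordered probit and logit.* Let $S_j(p)=\sum_{i>j}P_i(p)=\Lambda(p-t_j)$, where $\Lambda$ is the link function and $t_1<t_2<\cdots$ are the thresholds. The $P_j$ are distinct real-analytic functions, so any two coincide only at isolated points. Suppose that $S_1$ and $S_2$ were polynomials in $f$ on an interval.

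For the logit, $(\beta-1)S_1S_2=\beta S_2-S_1$ with $\beta=e^{t_2-t_1}>1$. Comparing degrees shows that this is impossible for nonconstant polynomials.

For the probit, note that two polynomials in one variable satisfy a nontrivial polynomial relation. By analyticity, this relation between $S_1$ and $S_2$ would hold for all real $p$. As $p\to-\infty$,

$$\log(S_1^aS_2^b)=-(a+b)p^2/2+(at_1+bt_2)p+O(\log|p|).$$

Distinct pairs $(a,b)$ give distinct pairs $(a+b,\ at_1+bt_2)$. One monomial in the relation would therefore dominate all the others, which is impossible. ∎
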